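\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{\bf Examples}
\newtheorem{problems}[theorem]{\bf Problems}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Arcs and Cycles Through Prescribed Edges of Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a constant $b$ such that, in a cyclically $c$--connected cubic graph, a matching with at most $2c-b$ edges lies on a cycle if and only if it contains no odd cut. This is sharp up to the value of $b$. In particular the 1986 conjecture of Holton and Thomassen, that any $k$ independent edges of a cyclically $(k+1)$--connected cubic graph lie on a cycle, holds for all large $k$. It also follows that any $2c-b$ points inside pairwise disjoint edges lie on an arc.
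\end{abstract}

\maketitle

\section{Introduction}

A connected cubic graph is {\it cyclically $c$--connected} if its girth is at least $c$ and no set of fewer than $c$ edges separates two of its cycles. (Graphs are finite. Among simple graphs the condition on the girth only affects $K_4$ and $K_{3,3}$.) A {\it cut} is the set $\partial X$ of edges with exactly one end in a set $X$ of vertices, and it is {\it odd} if $|\partial X|$ is odd. A set of edges is {\it even} if it has even degree at every vertex.

Regard a graph as a space, and pick one point inside each edge of a set $F$. These points lie on a simple closed curve exactly when $F$ lies on a cycle, and for this it is necessary that $F$ contain no odd cut. Our aim is to determine how long this parity condition remains sufficient in a cubic graph, and to draw the consequences for arcs. The following examples show what can go wrong.

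\begin{examples}\label{exs} \

\begin{itemize}
\item[(A)] The three edges at a vertex form an odd cut. By placing points around three branch points, Espinoza, Gartside and Mamatelashvili \cite{egm} showed that every graph with at least three branch points has seven points lying on no arc. No amount of connectivity removes this obstruction, so it is natural to ask that $F$ be a matching. Cubic graphs are singled out by the same theory: with finitely many exceptions, a graph in which any six points lie on an arc is homeomorphic to a cubic graph \cite{gmp}.

\item[(B)] Three inner rungs of a ladder form a matching that contains no cut, yet they lie on no cycle \cite{kp}. So some connectivity is needed.

\item[(C)] Join two highly connected cubic graphs by a path, and attach its inner vertices, two at a time, alternately to one graph and the other. Then parity can force every even set containing the attaching edges to be disconnected. Section~\ref{sharp} gives the details.
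\end{itemize}
\end{examples}

Lov\'asz \cite{lov} and Woodall \cite{woo} conjectured that $k$ independent edges of a $k$--connected graph lie on a cycle unless they form an odd cut, and H\"aggkvist and Thomassen \cite{hat} proved that $(k+1)$--connectivity is enough. Knappe and Pitz \cite{kp} showed that a connected graph has a closed trail through any $k$ edges if and only if it has no odd cut of size at most $k$. For $k\ge4$ no cubic graph satisfies any of these hypotheses. This leaves the following problems.

\begin{problems} \

\begin{itemize}
\item[(1)] (The Holton--Thomassen Conjecture \cite{hot}.) Show that any $k$ independent edges of a cyclically $(k+1)$--connected cubic graph lie on a cycle.
\item[(2)] Up to what size is parity the only obstruction to a cycle through a matching in a cyclically $c$--connected cubic graph?
\item[(3)] What happens for arcs, and for other kinds of edge sets?
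\end{itemize}
\end{problems}

Thomassen \cite{tho} proved that some cyclic connectivity, depending on $k$, suffices in Problem~(1). Four and five edges are treated in \cite{aht} and \cite{ah}, and partial results for general $k$ are due to McCuaig \cite{mcc}. The conjecture is recorded as open in \cite{gpyz}.

Our main theorem, proved in Sections~\ref{char} and~\ref{sharp}, solves Problem~(2) up to an additive constant.

\begin{theorem}\label{main1}
There is a constant $b$ such that, for a cyclically $c$--connected cubic graph $G$ and a matching $F$ of $G$ with $|F|\le 2c-b$, the following are equivalent:
\begin{itemize}
\item[1)] $F$ lies on a cycle,
\item[2)] $F$ is contained in an even set,
\item[3)] $F$ contains no odd cut.
\end{itemize}
For every $c\ge 3$ the equivalence fails for some such $G$ and some matching with at most $2c$ edges.
\end{theorem}

A non--empty cut contained in a matching has a cycle on each side, and so has at least $c$ edges. Taking $c=k$ and $c=k+1$ gives the next result.

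\begin{corollary}\label{ht}
Let $k\ge b$. Any $k$ independent edges of a cyclically $k$--connected cubic graph lie on a cycle, unless they form an odd cut. The Holton--Thomassen Conjecture holds for all $k\ge b$.
\end{corollary}

Our constant $b$ is very large, and we do not prove the conjecture for the finitely many $k<b$. Towards Problem~(3) we have the following. A matching is {\it induced} if no other edge joins two of its ends.

\begin{theorem}\label{main2}
Let $G$ be a cyclically $c$--connected cubic graph.
\begin{itemize}
\item[1)] If $F$ is a matching with $|F|\le 2c-b$, and one point is chosen inside each edge of $F$, then these points lie on an arc.
\item[2)] An arbitrary set of at most $c-b$ edges lies on a cycle if and only if it contains no odd cut.
\item[3)] For every $a$, if $c$ is large enough in terms of $a$, then an induced matching with at most $ac$ edges lies on a cycle if and only if it contains no odd cut.
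\end{itemize}
\end{theorem}

Section~\ref{probs} lists the questions that remain.

\section{Characterizations}\label{char}

In Theorem~\ref{main1} it is clear that 1) implies 2), and 2) is equivalent to 3) in every graph \cite{jae}. The remaining implication, and part~3) of Theorem~\ref{main2}, are contained in the next proposition.

\begin{proposition}\label{tech}
For every $a\ge2$ there is a $b$ with the following property. Let $G$ be a cyclically $c$--connected cubic graph, and let $F$ be a matching with $k$ edges, $1\le k\le ac$, which is contained in an even set. If $k\le 2c-b$, or if $F$ is induced and $c\ge b$, then $F$ lies on a cycle.
\end{proposition}

Fix $a$, $G$ and $F$. We write $O(1)$ for a quantity bounded in terms of $a$ alone. Under either hypothesis $c\ge b/2$, so we may assume that $c$ is large in terms of $a$. Let $T$ be the set of ends of edges of $F$. When vertices are identified, loops are deleted and parallel edges are kept. A {\it tour} is a closed trail containing $F$, or equivalently a connected even set containing $F$. In the cubic graph $G$ every tour is a cycle.

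The proof has four steps. We shrink to single vertices, called hubs, parts of $G$ through which paths can be routed at will. We gather the hubs into a bounded number of regions. We lead paths from $F$ to the hubs while keeping each region well connected. Finally we join up the regions, and only this step uses the bound $2c-b$.

We use the theorems of Menger and of Erd\H{o}s and P\'osa, and the fact that a $4$--edge--connected graph has two edge--disjoint spanning trees (see \cite{die}). We also need the following three results.

\begin{theorem}[Diestel and Rempel \cite{dr}]\label{girth}
There is a constant $\gamma$ such that, for $t\ge3$, every graph of minimum degree at least $3$ and girth at least $\gamma\log t$ has a $K_t$ minor.
\end{theorem}

\begin{theorem}[Robertson and Seymour {\cite[Section~5]{rs}}]\label{link}
Let $Z$ be a set of $2p$ vertices of a graph, and let $E_1,\dots,E_{3p}$ be disjoint, connected, pairwise adjacent sets of vertices. Suppose that for no $i$ is there a set of fewer than $2p$ vertices, disjoint from $E_i$, which meets every path from $Z$ to $E_i$. Then for every partition of $Z$ into pairs there are disjoint paths joining the pairs.
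\end{theorem}

\begin{theorem}[West and Wu \cite{ww}]\label{conn}
Let $U$ be a set of vertices of a multigraph, any two of which are joined by $10m$ edge--disjoint paths. Then there is a family of edge--disjoint paths with ends in $U$ which, with each path read as a single edge, forms $m$ edge--disjoint connected graphs with vertex set $U$.
\end{theorem}

\subsection{Hubs}

Take a family of disjoint subsets of $V(G)-T$, each containing a cycle, and identify each of them to a single vertex, called a {\it hub}. Call the resulting graph {\it faithful} if the existence of a tour in it implies the existence of a tour in $G$. The graph $G$ itself is faithful. Let $G^*$ be a faithful graph with as few vertices as possible. This reduction is in the spirit of Catlin \cite{cat}, and the use of girth to produce complete minors goes back to \cite{tho}.

It suffices to find a tour in $G^*$. Its vertices other than the hubs have degree $3$, and every cut separating two hubs has at least $c$ edges.

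\begin{lemma}\label{expand}
If $X\subseteq V(G^*)$ contains no hub, then $|\partial X|\ge |X|/2$. In particular there is at least one hub.
\end{lemma}

\begin{proof}
A counterexample $X$ spans more than $5|X|/4$ edges. Take a minimal one. Then $G[X]$ has minimum degree at least $2$, and has no four consecutive vertices of degree $2$, since deleting them would remove at most five edges. Suppressing the vertices of degree $2$ gives a cubic graph of girth at least $c/4$. As $k\le ac$ and $c$ is large, Theorem~\ref{girth} gives a $K_{10k+3}$ minor in $G[X]$.

Some branch set of this minor misses $T$. Among the sets $B\subseteq V(G^*)-T$ that contain a branch set, choose one with $|\partial B|$ least. Then $|\partial B|\le|\partial T|\le 4k$. Every branch set not contained in $B$ contains the outer end of an edge of $\partial B$. So $B$ contains branch sets $D_1,\dots,D_{6k+3}$, and in particular a cycle of $G$. We show that identifying $B$ to a vertex gives a faithful graph, contrary to the choice of $G^*$.

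A tour in that graph uses a set $Z\subseteq\partial B$ of $2p\le4k$ edges, and pairs them off as it passes through the new vertex. It is enough to join these pairs by edge--disjoint paths through $B$. Add the edges of $Z$ to $G^*[B]$ as pendant edges with distinct outer ends, and pass to the line graph. For $i\le 3p$, let $E_i$ consist of the edges inside $D_i$ and one edge from $D_i$ to each $D_j$ with $j>i$. In the line graph these sets are disjoint, connected and pairwise adjacent.

Suppose that a set $Y$ of fewer than $2p$ edges, disjoint from $E_i$, separates $Z$ from $E_i$. Let $B'$ be the vertex set of the component of $G^*[B]-Y$ containing $D_i$. Then $\partial B'\subseteq Y\cup(\partial B-Z)$, which contradicts the choice of $B$. So Theorem~\ref{link} gives the required paths.
\end{proof}

\subsection{Regions}

Let $S_0$ consist of $T$ and those neighbors of $T$ which are not hubs. Then $|S_0|\le6k$ and $|\partial S_0|\le 18k$. Consider families $V_1,\dots,V_q$ of disjoint subsets of $V(G^*)-S_0$, each containing a hub, and together containing all the hubs. Choose one which minimizes
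\[
\sum_{i=1}^q\bigl(|\partial V_i|-c/2\bigr).
\]
Call its members {\it regions}, and let $S\supseteq S_0$ be the set of vertices in no region.

Let $\Gamma$ be the disjoint union of the graphs $G^*[V_i]$, with each edge of $\partial V_i$ attached to $G^*[V_i]$ as a pendant edge. The new leaves are called {\it ports}. Thus an edge from $S$ to a region has one port, and an edge between two regions has two.

An {\it escape} is a path in $\Gamma$ from a port to a hub, and a {\it link} is a path in $\Gamma$ between two distinct hubs. In both cases no inner vertex may be a hub. A {\it system} is a family of edge--disjoint escapes and links. Its members can meet only at hubs, because all other vertices have degree at most $3$. We regard the links of a system as the edges of a multigraph on the hubs. A one--vertex graph counts as $n$--edge--connected for every $n$.

\begin{lemma}\label{regions} \

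\begin{itemize}
\item[1)] $q=O(1)$ and $|S|\le 72k$.
\item[2)] Any two hubs of $V_i$ are joined by at least $c/4$ edge--disjoint paths in $G^*[V_i]$.
\item[3)] There is a system consisting of one escape from every port.
\end{itemize}
\end{lemma}

\begin{proof}
The single set $V(G^*)-S_0$ shows that the minimum is at most $18k-c/2$. If $q\ge2$ then each $|\partial V_i|\ge c$, and so $|\partial V_i|\le 2(|\partial V_i|-c/2)$. In all cases $\sum_i|\partial V_i|\le36k$ and $q\le 36a$. Now Lemma~\ref{expand} bounds $|S|$.

Splitting a region along $x$ edges, with hubs on both sides, changes the sum by $2x-c/2$. Hence $x\ge c/4$, and 2) follows from Menger's theorem. No subset of $V_i$ containing all its hubs has a smaller cut than $V_i$, so 3) follows from Menger's theorem as well.
\end{proof}

Fix a system as in 3), and call its members the {\it reference escapes}.

\subsection{Connecting each region}

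The next lemma says that if a larger system of a certain kind exists at all, then we can take one step towards it while disturbing almost nothing else. The exchange in its proof is the one Schrijver uses in \cite{sch}.

\begin{lemma}\label{augment}
Divide the hubs into two sides, one of which may be empty, and let some disjoint sets of ports be given. Call a system {\rm proper} if each of its links joins the two sides, and its escapes start in distinct given sets. Let $\cP\cup\cL$ be a system, where $\cP$ is proper and each member of $\cL$ is a link with both ends on the same side.

If some proper system is larger than $\cP$, then there is a proper system $\cP'$ with $|\cP|+1$ members such that:
\begin{itemize}
\item[1)] $\cP'$ has an escape from every given set from which $\cP$ has one, and
\item[2)] $\cP'$ shares edges with at most two members of $\cL$, and with at most one if it has more escapes than $\cP$.
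\end{itemize}
\end{lemma}

\begin{proof}
Assign each vertex of a link in $\cL$ to the side of that link. Delete the edges of $\cL$, and split every vertex that has a side into leaves, one for each remaining edge. Identify each given set of ports to a single vertex, and delete the other ports. We now have three {\it blocks} of terminals: the leaves of one side, the leaves of the other, and the given sets.

A {\it packing} is a family of vertex--disjoint paths, each joining terminals of different blocks and containing no other terminal. So $\cP$ is a packing. Every proper system yields a packing of the same size, on passing to suitable subpaths. Choose a packing $\cP'$ with $|\cP|+1$ paths which has as few edges outside $\cP$ as possible.

We claim that every end $t$ of a path $P\in\cP$ is an end of a path of $\cP'$. Suppose not. If $P$ is disjoint from $\cP'$, substitute it for a member of $\cP'-\cP$. Otherwise let $v$ be the first vertex of $P$, starting from $t$, that lies on some $P'\in\cP'$. It divides $P'$ into two halves. If one half is the rest of $P$, replace $P'$ by $P$. If not, both halves have an edge outside $\cP$. Keep a half whose end is not in the block of $t$, and replace the other by the part of $P$ from $v$ to $t$. In every case we get a packing of the same size with fewer edges outside $\cP$, which proves the claim.

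So $\cP'$ has exactly two new ends. If a new end is an inner vertex of a link in $\cL$, continue along that link to a hub. If both new ends lie on the same link, they are at different vertices, and we continue in opposite directions. This gives the required system. If it has more escapes than $\cP$, then one of the new ends is a given set, and so at most one link of $\cL$ is used.
\end{proof}

\begin{corollary}\label{addport}
Given a system and a port not used by it, there is a system whose escapes start at the old ports and the new one, and whose links are the old links with at most one exception.
\end{corollary}

\begin{proof}
Put all hubs on one side, and take the ports in question as one--element sets. The reference escapes supply the larger proper system.
\end{proof}

Call a component of $G[S]-F$ {\it odd} if it contains an odd number of vertices of $T$. Its {\it group} is the set of ports of the edges joining it to the regions. There are at most $2k$ groups. None is empty, since $F$ contains no odd cut.

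\begin{lemma}\label{twosides}
Divide the hubs into two sides so that some region has hubs on both. For every integer $j$ with $0\le j\le c/20$ there is a system consisting of one escape from each group and $j$ links joining the two sides.
\end{lemma}

\begin{proof}
Let $z$ be the number of components of $G[S]-F$ that contain a cycle, and put $n=3(j+z)$. Since $z\le|S|/c=O(1)$, we have $n\le c/4$. By Lemma~\ref{regions} there is a system of $n$ links joining the two sides. Choose it with as few edges as possible outside the reference escapes. Let $Y$ be the set of ports whose reference escapes share an edge with these links.

Let $R$ be such an escape, and $v$ the last inner vertex of $R$ lying on one of the links, say $L$. Consider the part of $L$ from $v$ to the side on which $R$ ends. We could replace it by the rest of $R$. By minimality this part consists of edges of reference escapes, and so it is the rest of $R$. Thus the last edge of $R$ is an end edge of a link. It follows that $|Y|\le 2n$.

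Now consider an odd component which is a tree, and whose group lies in $Y$. An edge from $T$ to a region ends at a hub, because $S\supseteq S_0$. Its reference escape is then a single edge, so its port is not in $Y$. Hence the vertices of $T$ have degree $2$ in our tree, and the tree has $r\ge1$ other vertices. Counting degrees, its group has $r+2\ge3$ ports. So at most $2n/3+z$ groups lie in $Y$.

Choose a port in each group, outside $Y$ if possible. The $n$ links and the reference escapes of the chosen ports outside $Y$ form a system. Add the other chosen ports one at a time by Corollary~\ref{addport}. At least $n/3-z=j$ links survive.
\end{proof}

Lemma~\ref{twosides} deals with one division of the hubs at a time. Lemma~\ref{augment} lets us deal with all of them at once.

\begin{proposition}\label{robust}
There are an $\varepsilon>0$, depending only on $a$, and a system such that:
\begin{itemize}
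\item[1)] it has exactly one escape from each group, and no other escapes, and
\item[2)] its links form an $\varepsilon c$--edge--connected graph on the hubs of each region.
\end{itemize}
\end{proposition}

\begin{proof}
Put $m=\lfloor c/40\rfloor$. Apply Theorem~\ref{conn} in each region, and cut the paths at the hubs. This gives a system of links which is $m$--edge--connected on the hubs of each region. By Corollary~\ref{addport} we can achieve 1) while losing at most $2k$ links.

Start with the partition of the hubs by regions, and keep splitting a class as long as this can be done along fewer than $m/4$ of the remaining links inside it. Suppose a region ends up in $r\ge2$ classes. Originally at least $rm/2$ links joined different ones among these classes, and fewer than $rm/4$ remain. So the number of classes is at most $q+8k/m$. Let $Q$ be a bound for this depending only on $a$.

Suppose in general that we have a system satisfying 1), and a partition of the hubs into at most $Q$ classes, each $N$--edge--connected by the links inside it. Assume that $20\le N\le m/4$, and that some region contains two classes. Take one of these, $A$, as one side, and all the remaining hubs as the other. Discard the links joining different classes, and put $j=\lfloor N/4\rfloor$.

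By Lemma~\ref{twosides} we can apply Lemma~\ref{augment} $j$ times, with the groups as the given sets. We begin with $\cP$ the escapes and $\cL$ the links, and each time discard the members of $\cL$ that are disturbed. This keeps 1), loses at most $2j$ links inside classes, and gains $j$ links leaving $A$. At least $j/Q$ of them go to a single class, which we merge with $A$. Every class is now $N/(5Q)$--edge--connected.

We start with $N=m/4$. Links never leave a region, so after fewer than $Q$ steps the hubs of each region form one class. As $c$ is large, $N$ stays above $20$ throughout.
\end{proof}

\subsection{Connecting the regions to each other}

Let $H$ be obtained from $G^*$ by identifying each region to a single vertex, called a {\it pole}. Its other vertices form the set $S$, and $H[S]=G[S]$. A cut of $H$ separating two poles has at least $c$ edges. A {\it solution} is an even set of $H$ containing $F$. Solutions exist, by our hypothesis on $F$.

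The graph $H[S]$ has at most $|S|/c=O(1)$ disjoint cycles. By the Erd\H{o}s--P\'osa theorem, some set $X_0$ of $O(1)$ vertices meets all its cycles.

Given a solution $W$ and a set $J$ of edges, let $\cA=\cA(W,J)$ be the set of solutions which agree with $W$ on $J$. Call an edge {\it fixed} if all members of $\cA$ agree on it, and {\it dead} if it belongs to none of them. The edges of $F\cup J$ are fixed. Any other edge is fixed if and only if it is a bridge of $H-F-J$.

\begin{lemma}\label{dead}
Put $x=q+|X_0|+2|J|$.
\begin{itemize}
\item[1)] There are at most $k/2+4x$ dead edges, and at most $4x$ if $F$ is induced.
\item[2)] A cycle of $H[S]$ contained in every member of $\cA$ has length at most $7x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ consist of the poles, $X_0$ and the ends of the edges of $J$. Then $|X|\le x$ and $H-X$ is a forest. Contract each $2$--edge--connected component of $H-F-J$ to a node. This gives a forest $\Phi$ whose edges are the bridges. A node which does not meet $X$ is a single vertex of $S$. If it is in $T$ it has degree $2$ in $\Phi$, and we call it {\it plain}. Otherwise it has degree $3$.

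Every leaf of $\Phi$ meets $X$, so at most $x$ nodes of degree $3$ miss $X$. Hence at most $2x$ nodes are not plain, and the edges of $\Phi$ split into at most $2x$ paths whose inner nodes are exactly the plain vertices. The interiors of these paths lie in the forest $H-X$, so at most $2x$ edges of $F$ have two plain ends. Therefore there are at most $k+2x$ plain vertices.

At a plain vertex, $W$ contains the edge of $F$ and exactly one of the other two edges. So a path with $n$ plain vertices has at most $n/2+1$ dead edges. Allowing for $J$, the number of dead edges is at most $k/2+3x+|J|$. If $F$ is induced then always $n\le1$, and each path has at most one dead edge. This proves 1).

Let $C$ be a cycle as in 2). At a vertex of $C$ outside $X$ all three edges are fixed, so this vertex is itself a node of $\Phi$. If it is plain, its edge of $F$ lies on $C$, and the other end of that edge is plain or in $X$. So $C$ has at most $5x$ plain vertices, and at most $2x$ others.
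\end{proof}

\begin{proposition}\label{force}
If $b$ is large enough in terms of $a$, then there are a solution $W$ and a set $J$ of $O(1)$ edges such that every member of $\cA(W,J)$ is connected.
\end{proposition}

\begin{proof}
We start with any solution and $J=\emptyset$. At each step we replace $W$ by a member of $\cA$ and enlarge $J$, so that $\cA$ shrinks. We shall always have $|J|\le 3|X_0|+3(2^q+q)=O(1)$. By Lemma~\ref{dead} we can therefore choose $b$ so that, throughout, there are fewer than $c$ dead edges and no cycle of $H[S]$ is contained in every member of $\cA$.

As long as $H[S]$ has a cycle with no dead edge, choose $W\in\cA$ omitting an edge of that cycle, and add this edge to $J$. The cycle space of $H[S]$ has dimension at most $3|X_0|$, so after at most $3|X_0|$ steps every cycle of $H[S]$ has a dead edge. From then on every component of a member of $\cA$ contains a pole. It remains to ensure, for each division of the poles into two non--empty sides, that every member of $\cA$ contains a path between the sides.

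Let $\cA^+$ consist of all sets of edges which have even degree at each vertex of $S$ and agree with $W$ on the fixed edges. This is an affine space over the field with two elements. The subspace $\cA$ is cut out by parity at the poles, so its codimension is at most $q$.

Fix a division of the poles. Delete the dead edges, and split each pole into leaves, which inherit its side. No vertex of $S$ now has degree $1$. Delete isolated vertices and suppress those of degree $2$. The result is a forest whose inner vertices have degree $3$, and we view the members of $\cA^+$ as sets of edges of this forest. Each inner vertex meets at most one fixed edge, since otherwise its third edge would be dead. As there are fewer than $c$ dead edges, some component has leaves of both sides.

Prune this component: while some inner vertex is adjacent to two leaves of the same side, delete them and make the vertex a leaf of that side. We claim that the pruned tree has a path $P$, with at most three edges, which joins leaves of different sides and contains every fixed edge at its inner vertices.

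If the tree is a single edge, take that edge. If some inner vertex is adjacent to two leaves and its third edge is not fixed, take the two leaf edges. Otherwise let $u,v,w$ be the first three vertices of a longest path. Here $w$ is an inner vertex, because a star with three leaves can be pruned. The vertex $v$ is adjacent to two leaves, so $vw$ is fixed. Let $y$ be the neighbor of $w$ off the longest path. Then $wy$ is not fixed, so $y$ is not adjacent to two leaves, and hence $y$ is a leaf. Go from $y$ through $w$ and $v$ to the leaf at $v$ whose side differs from that of $y$. This proves the claim.

Some member of $\cA^+$ contains $P$. Indeed, omit the other edges at the inner vertices of $P$, and work outwards through the unpruned tree. At each new inner vertex one edge has been decided and at most one of the other two is fixed, so we can make the degree even. On the other components follow $W$. Moreover, every member of $\cA^+$ containing $P$ has a path between the two sides, because all the leaves beyond an end of $P$ belong to the side of that end.

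If some member of $\cA$ contains $P$, take it as $W$. Otherwise keep $W$. In both cases add to $J$ one edge of $H$ from each edge of $P$. In the first case our division has been dealt with.

To bound the number of steps, let $\pi$ denote restriction to the added edges. The new $\cA$ is a fiber of $\pi$ on the old $\cA$, and the new $\cA^+$ lies in a fiber of $\pi$ on the old $\cA^+$. So the codimension drops by at least $\dim\pi(\cA^+)-\dim\pi(\cA)$. This is never negative, and in the second case it is positive. Hence the second case occurs at most $q$ times, and after at most $2^q+q$ steps every division has been dealt with.
\end{proof}

\subsection{Cycles and arcs}

\begin{proof}[Proof of Proposition~\ref{tech}]
Take the system of Proposition~\ref{robust}, and let $D$ be the set of edges of $H$ with which its escapes begin. In each component of $H[S]-F$, an even number of vertices have odd degree in $F\cup D$. So by adding edges inside these components we obtain a set $W_0\supseteq F$, of even degree at every vertex of $S$, whose edges outside $H[S]$ are exactly those of $D$.

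Take $W$ and $J$ from Proposition~\ref{force}. The symmetric difference $W\triangle W_0$ splits into edge--disjoint pieces, each of which is a cycle of $H[S]$ or a trail from pole to pole with all inner vertices in $S$. Keep the pieces which meet $J$. Each other piece has a vector of degree parities at the $q$ poles, and the sum of all these vectors is the sum of at most $q$ of them. Keep these pieces too. Let $W_1$ be the symmetric difference of $W_0$ with the kept pieces. Then $W_1\in\cA(W,J)$, so $W_1$ is connected. Also $W_1$ differs from $W_0$ in only $O(1)$ edges outside $H[S]$.

Discard the escapes whose first edges are not in $W_1$. Use Corollary~\ref{addport} to add the $O(1)$ ports of edges of $W_1$ that have no escape. As $c$ is large, the remaining links are still $4$--edge--connected on the hubs of each region.

In $G^*$, the union of $W_1$ and the escapes has even degree except perhaps at hubs. Since $W_1$ has even degree at the poles, each region contains an even number of hubs of odd degree. We finish as in \cite{jae}. In each region take two edge--disjoint spanning trees of links. Add all the links of the first, and those links of the second needed to make every degree even. The resulting even set contains $F$. Its part in each region is connected and $W_1$ is connected, so it is a tour in $G^*$. As $G^*$ is faithful, $F$ lies on a cycle of $G$.
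\end{proof}

This proves the equivalence in Theorem~\ref{main1}, with $b\ge2$ the constant for $a=2$. It also proves part~3) of Theorem~\ref{main2}.

\begin{proof}[Proof of Theorem~\ref{main2}, parts 1) and 2)]
1) If $F$ contains no odd cut, remove a small open arc from a cycle through $F$. Otherwise $G-F$ is disconnected. Each of its components contains a cycle, and so determines a cut of at least $c$ edges of $F$. Since $|F|<2c$, there are at most three components. Exactly two of their cuts are odd, and these two have a common edge $f$. Now $F-\{f\}$ contains no odd cut, so it lies on a cycle $C$, which cannot contain $f$. Follow an arc from the point chosen in $f$ until it first meets $C$, necessarily at a vertex, and then go almost all the way around $C$.

2) Let $F$ contain no odd cut, where $|F|\le c-b$. We use induction on $|F|$. If $F$ is a matching, apply Theorem~\ref{main1}. Otherwise two edges of $F$ meet at a vertex $v$, and the third edge $vw$ is in no even set containing $F$. Delete $vw$ and suppress $v$ and $w$, obtaining a connected cubic graph $G'$.

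A cut separating two cycles of $G'$ gives one in $G$ with at most one more edge. A cycle of $G-vw$ through both $v$ and $w$ has length at least $2c-2$, so $G'$ has girth at least $c-1$. Thus $G'$ is cyclically $(c-1)$--connected. The edges of $G'$ which contain edges of $F$ number at most $|F|-1$ and lie in an even set. By induction they lie on a cycle, which gives a cycle of $G$ through $F$.
\end{proof}

\section{Sharpness of the Characterization}\label{sharp}

We now make Example~\ref{exs}(C) precise. Taking for $m$ the even one of $c-1$ and $c$ gives the last sentence of Theorem~\ref{main1}.

\begin{proposition}
For every even $m\ge2$ there is a cyclically $(m+1)$--connected cubic graph $G$ with a matching $F$ of $2m$ edges such that $G-F$ is connected, but $F$ lies on no cycle.
\end{proposition}

\begin{proof}
There are cubic graphs of arbitrarily large cyclic connectivity, for instance connected vertex--transitive cubic graphs of large girth \cite{ns}. Take two copies of one whose cyclic connectivity is very large compared with $m$. In each, subdivide $m+1$ edges that are very far apart, and call the results $G_1$ and $G_2$.

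Add a path $v_0v_1\dots v_{2m+1}$ with new inner vertices, where $v_0$ is a subdividing vertex of $G_1$ and $v_{2m+1}$ is one of $G_2$. For $i=1,\dots,m$, join $v_{2i-1}$ and $v_{2i}$ to two subdividing vertices not yet used, in $G_2$ if $i$ is odd and in $G_1$ if $i$ is even. Let $G$ be the resulting cubic graph, and $F$ the matching formed by these $2m$ edges. Clearly $G-F$ is connected.

The cut $\partial V(G_1)$ consists of $v_0v_1$ and $m$ edges of $F$. So a cycle through $F$ omits $v_0v_1$. It then contains $v_1v_2$, omits $v_2v_3$, and so on. Thus it omits all the edges $v_{2i}v_{2i+1}$, $0\le i\le m$. These form a cut with edges of $F$ on both sides, so no such cycle exists.

Every cycle of $G$ lies in some $G_j$, or contains a path in some $G_j$ between two subdividing vertices. So the girth of $G$ is very large. Consider a cut of $G$ with at most $m$ edges. It divides each $G_j$ into a forest with at most $2m+1$ vertices and a large part. There are $m+1$ disjoint paths from $G_1$ to $G_2$, one through each edge $v_{2i}v_{2i+1}$. As their ends are far apart, they can be prolonged disjointly into the two large parts. Hence the large parts are on the same side of the cut. The other side has at most $6m+2$ vertices, and so contains no cycle.
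\end{proof}

\section{Open Problems}\label{probs}

Theorems~\ref{main1} and~\ref{main2} leave the following questions.

\begin{problems} \

\begin{itemize}
\item Prove the Holton--Thomassen Conjecture for the remaining values of $k$, and find the least $b$ in Theorem~\ref{main1}.

Lemma~\ref{expand} needs the girth to force a complete minor of order about $10k$. So the smallest cases will require a different argument.

\item How large can the induced matching in part~3) of Theorem~\ref{main2} be?

We have shown only that the answer grows faster than linearly in $c$. Is it quadratic?

\item Characterize the sets of at most $c-b$ points of a cyclically $c$--connected cubic graph which lie on an arc.

For points inside edges, part~2) of Theorem~\ref{main2} answers the corresponding question about simple closed curves.
\end{itemize}
\end{problems}

\end{document}
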